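\documentclass[10pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Wild automorphisms of free skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that Nielsen's theorem on the automorphisms of free groups fails for skew braces. For every finite set $X$ with at least two elements, the automorphism group of the free skew brace on $X$ maps onto an infinite elementary abelian $2$-group, and all tame automorphisms lie in the kernel. Hence this group is not generated, even as a normal subgroup, by the tame automorphisms and finitely many others. The wild automorphisms are given by a short formula, and they remain wild when free generators are added. In rank one, all automorphisms are tame and they form an infinite dihedral group.
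\end{abstract}
\maketitle

\section{Introduction}
Drinfeld~\cite{Dr} proposed to study the Yang--Baxter equation through its set-theoretic solutions. The non-degenerate ones are governed by the braces of Rump~\cite{Ru} in the involutive case, and by the skew braces of Guarnieri and Vendramin~\cite{GV} in general.

A \emph{skew brace} is a set with two group laws $\star$ and $\circ$ tied by the identity
\[
a\circ(b\star c)=(a\circ b)\star a^{-1}\star(a\circ c).
\]
We write $a^{-1}$ and $a^p$ for inverses and powers with respect to $\star$, and $a'$ for inverses with respect to $\circ$. We put $\lambda_a(b)=a^{-1}\star(a\circ b)$.

Let $B(X)$ be the free skew brace on a set $X$. Orza~\cite{Or} presented it as a quotient of a group of words in iterated terms, and Al-Kaabi, Ebrahimi-Fard and Manchon~\cite{AEM} built free objects over certain magmas. Models suited to computation are known in subvarieties. Letourmy~\cite{Le} realized the free commutative skew brace as a skew brace of fractions by means of Fox calculus, and free right nilpotent skew braces are treated in~\cite{JLPTV}.

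A basic question about any free object is how its bases are related. For free groups, Nielsen~\cite{Ni} proved that every automorphism is \emph{tame}, that is, a product of elementary ones. The same holds for free Lie algebras~\cite{Co}. In characteristic zero it also holds for free pre-Lie algebras, the infinitesimal counterparts of braces~\cite{DU}. On the other hand, polynomial and free associative algebras of rank three in characteristic zero have \emph{wild}, that is non-tame, automorphisms~\cite{SU,Um}. This paper settles the question for skew braces.

We call an automorphism of $B(X)$ \emph{elementary} if, for some $x\in X$, it fixes $X\setminus\{x\}$ pointwise and sends $x$ to one of
\begin{equation}\label{eq:elementary}
x^{-1},\qquad x\star v,\qquad x',\qquad x\circ v,\qquad\text{where } v\in B(X\setminus\{x\}).
\end{equation}
These are the Nielsen transformations of both group laws, with an arbitrary skew brace word $v$. Their products include the permutations of a finite set $X$ and the substitutions $x\mapsto v\star x$, $x\mapsto v\circ x$ and $x\mapsto\lambda_v(x)$. They also include the Yang--Baxter map $(x,y)\mapsto(\lambda_x(y),\lambda_x(y)'\circ x\circ y)$.

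Let $X$ be finite and let $x,y\in X$ be distinct. For $p\geq 1$ put
\[
w_p=y^p\circ(x\star y^p\star x^{-1})',
\]
and let $\theta_p$ be the endomorphism of $B(X)$ that fixes the other generators and satisfies
\begin{equation}\label{eq:theta}
\theta_p(x)=(w_p')^{-1}\star x\star w_p^{-1},\qquad \theta_p(y)=w_p\star y\star w_p^{-1}.
\end{equation}
We show that the $\theta_p$ are automorphisms. Our main result, Theorem~\ref{thm:main}, provides a surjective group morphism
\[
\Aut(B(X))\longrightarrow\bigoplus_{p\text{ odd}}\Z/2\Z
\]
that kills all tame automorphisms and sends $\theta_1,\theta_3,\theta_5,\dots$ to the standard basis. So Nielsen's theorem fails in every rank at least two, and no finite list of further generators repairs it. Moreover, these automorphisms stay wild when generators are added. By contrast, Nagata's wild polynomial automorphism becomes tame after adding one variable~\cite{Sm}. The bound on the rank is sharp (Proposition~\ref{pro:rankone}).

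The proof starts from a non-commutative version of the fractions of~\cite{Le}: we obtain $B(X)$ from a free group by adjoining quotients $d\circ c'$ one at a time. We then consider solutions of the equation $h\circ u=u\star[a,b]$, where the commutator is taken for $\star$. A non-degenerate solution defines a copy of the fundamental group of a torus with two holes in $(B(X),\star)\rtimes(B(X),\circ)$. Every basis of $B(X)$ selects, on each such torus, an arc joining the two holes. An elementary change of basis moves none of these arcs, an arbitrary change moves only finitely many, and $\theta_p$ moves some of them by a Dehn twist. Adding up the displacements gives the morphism.

This strategy is inspired by the construction of quotients of Cremona groups in~\cite{BLZ,LS}. We also borrow three classical tools: the description of braces by factorized groups~\cite{Sy,SV}, the use of surfaces and transversality to solve equations in free groups~\cite{Cu,BF}, and a confluence argument of the kind used for virtual links in~\cite{Ku}. Standard facts on free products and trees can be found in~\cite{MKS,Se}.

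Section~\ref{sec:frames} introduces frames and their skew braces of fractions. Section~\ref{sec:tori} studies the tori and the arcs selected on them. Section~\ref{sec:aut} treats rank one and then proves the main theorem.

\section{Frames}
\label{sec:frames}
\begin{notation}
Abstract groups are written by juxtaposition, with neutral element $1$. We put $[a,b]=aba^{-1}b^{-1}$. The free group on $Y$ is $F(Y)$, and $*$ denotes the free product. We often use that a free factor $K$ of a group is a retract and is \emph{malnormal}, that is, $K\cap\gamma K\gamma^{-1}=1$ for $\gamma\notin K$.
\end{notation}

\begin{definition}
A \emph{frame} $P$ consists of a group morphism $\rho\colon\Gamma\to G$ and two group morphisms $g\mapsto g_+$ and $g\mapsto g_-$ from $G$ to $\Gamma$, both sections of $\rho$, such that $g_+$ and $g_-$ are not conjugate in $\Gamma$ unless $g=1$. We put $N=\ker\rho$, and write $\Gamma_P,G_P,N_P$ when needed. A \emph{morphism} of frames is a pair of group morphisms commuting with $\rho$ and with both sections. A \emph{subframe} is a pair of subgroups preserved by these three maps.
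\end{definition}

\begin{remark}\label{rem:action}
The group $G$ acts on the set $N$ by
\[
g\cdot n=g_-\,n\,g_+^{-1},\qquad\text{so that}\qquad g\cdot(n_1n_2)=(g\cdot n_1)\,g_+n_2g_+^{-1}.
\]
Orbits in $N$ always refer to this action. The non-conjugacy condition says exactly that the action is free. Indeed, if $\gamma$ conjugates $g_+$ to $g_-$, then $\rho(\gamma)$ commutes with $g$, so $g$ fixes $\gamma\rho(\gamma)_+^{-1}\in N$; the converse is clear. The condition also implies that the subgroup $G_+$ meets every conjugate of $G_-$ trivially.
\end{remark}

\begin{example}\label{ex:brace}
A skew brace $A$ gives a frame with $N=(A,\star)$, $G=(A,\circ)$ and $\Gamma=N\rtimes_\lambda G$, where $g_+=(1,g)$ and $g_-=(g,g)$. Here $g\cdot n=g\circ n$, so the action is transitive. Conversely, if the action of a frame is transitive, then $g\mapsto g\cdot 1$ is a bijection $G\to N$. The two group laws form a skew brace, because $g\cdot(bc)=(g\cdot b)(g\cdot 1)^{-1}(g\cdot c)$. The two notions of morphism correspond, and we identify skew braces with transitive frames.

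An element of a skew brace can thus be read in $G$ or in $N$. The letters $g,h,k,t$ are always read in $G$, so their products, powers and inverses refer to $\circ$. The letters $a,b,c,d,n,u,w,x,y$ are read in $N$.
\end{example}

\begin{definition}
Let $P$ be a frame and let $c,d\in N$ lie in different orbits. We define $P[d/c]$ to consist of the groups $\Gamma*\langle t_+\rangle$ and $G*\langle t\rangle$, with new infinite cyclic factors, where
\[
\rho(t_+)=t\qquad\text{and}\qquad t_-=d\,t_+c^{-1}.
\]
Thus $t\cdot c=d$. We call $t$ the \emph{fraction} $d/c$, and also write $P[t]$ for $P[d/c]$.
\end{definition}

\begin{lemma}\label{lem:adjoin}
$P[d/c]$ is a frame. Suppose that $g\in(G*\langle t\rangle)\setminus G$ and that $n$ and $g\cdot n$ both belong to $N=N_P$. Then $g\in Gt^{\pm1}G$, and one of $n$, $g\cdot n$ lies in $G\cdot c$ and the other in $G\cdot d$.
\end{lemma}
\begin{proof}
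Write $g=g_0t^{\epsilon_1}g_1\cdots t^{\epsilon_r}g_r$ in reduced form, so that $g_i\neq1$ whenever $\epsilon_i=-\epsilon_{i+1}$. Substituting the value of $t_-$ gives $g_-=\gamma_0t_+^{\epsilon_1}\gamma_1\cdots t_+^{\epsilon_r}\gamma_r$ with $\gamma_i\in\Gamma$. For $0<i<r$ we have
\[
\gamma_i=a^{-1}(g_i)_-\,b\qquad\text{with } a,b\in\{c,d\},
\]
and $a=b$ exactly when $\epsilon_i=-\epsilon_{i+1}$. If $\gamma_i\in G_+$, then applying $\rho$ gives $\gamma_i=(g_i)_+$, that is, $g_i\cdot b=a$. This is impossible if $a\neq b$, and forces $g_i=1$ if $a=b$. Hence none of $\gamma_1,\dots,\gamma_{r-1}$ lies in $G_+$. In particular, the expression of $g_-$ is reduced.

If $g$ is cyclically reduced with $r\geq1$, the same computation applies to all $r$ coefficients of the cyclic word $g_-$. All coefficients of $g_+$ lie in $G_+$, so $g_+$ and $g_-$ are not conjugate. If $g\in G\setminus\{1\}$, they are not conjugate because $\Gamma$ is a retract. Thus $P[d/c]$ is a frame.

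For the second assertion, put $n_1=g\cdot n$. Comparing normal forms in $g_-=n_1g_+n^{-1}$ gives $r=1$. If $\epsilon_1=1$, it also gives $(g_0)_-d=n_1(g_0)_+$ and $c^{-1}(g_1)_-=(g_1)_+n^{-1}$. These say that $n_1=g_0\cdot d$ and $g_1\cdot n=c$. The case $\epsilon_1=-1$ is symmetric.
\end{proof}

\begin{proposition}\label{pro:fractions}
Every countable frame $P$ is a subframe of a skew brace $\widehat P$ such that each morphism from $P$ to a skew brace extends uniquely to $\widehat P$. Moreover, $\widehat P$ is the union of a finite or infinite sequence $P=P_0\subset P_1\subset\cdots$ with $P_{i+1}=P_i[d_i/c_i]$. We call $\widehat P$ the skew brace of fractions of $P$.
\end{proposition}
\begin{proof}
A morphism $f$ from $P$ to a skew brace extends uniquely to $P[d/c]$, by sending $t$ to $f(d)\circ f(c)'$. Now repeatedly adjoin a fraction $d/1$, where $d$ is outside the orbit of $1$. All the groups are countable, so a diagonal enumeration ensures that every element of every $N_{P_i}$ eventually joins the orbit of $1$. The action on the union is free and transitive.
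\end{proof}

From now on $X$ is a finite set, $B=B(X)$, and $P_X$ is the frame with $\Gamma=F(X)$ and $G=1$. A morphism from $P_X$ to a skew brace $A$ is the same as a map $X\to A$. Hence
\[
B=\widehat{P_X}.
\]
Since $\Gamma*\langle t_+\rangle=\Gamma*\langle t_-\rangle$ at each step, the group $G_B$ is free and
\begin{equation}\label{eq:freefactor}
\Gamma_B=F(X)*(G_B)_+=F(X)*(G_B)_-.
\end{equation}

\begin{definition}
A \emph{skeleton} of $B$ is a subframe $R$ such that $\Gamma_R$ is finitely generated and the induced morphism $\widehat R\to B$ is an isomorphism.
\end{definition}

For example, $\theta P_X$ is a skeleton for every $\theta\in\Aut(B)$. Let $R$ be a skeleton. Then $R[d/c]$ has the same skew brace of fractions as $R$, so it embeds in $B$ and is again a skeleton. A \emph{chain} is a finite sequence of skeleta, each obtained from the previous one by adjoining a fraction. By Proposition~\ref{pro:fractions}, $\Gamma_R$ and $G_R$ are free factors of $\Gamma_B$ and $G_B$, and any finite subset of $\Gamma_B$ lies in a skeleton containing $R$. In particular, any two skeleta lie in a third.

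\begin{proposition}\label{pro:chain}
If $R\subseteq S$ are skeleta, then there is a chain from $R$ to $S$. Every such chain has length $\operatorname{rank}G_S-\operatorname{rank}G_R$.
\end{proposition}
\begin{proof}
If $c,d\in N_R$ lie in the same $G_S$-orbit but in different $G_R$-orbits, replace $R$ by $R[d/c]\subseteq S$. This raises the rank of $G_R$ by one. Since $G_R$ is a free factor of $G_B$, hence of $G_S$, the process stops. So we may assume that no such pair exists, and we must prove that $R=S$. As the action is free, our assumption reads:
\begin{equation}\label{eq:closed}
\text{if } k\in G_S \text{ and } n,\,k\cdot n\in N_R,\text{ then } k\in G_R.
\end{equation}

Let $D$ consist of the doubles $\Gamma_S*_{\Gamma_R}\Gamma_S$ and $G_S*_{G_R}G_S$, with the induced maps. We claim that $D$ is a frame. Suppose that $g\neq1$ and that $g_+$ and $g_-$ are conjugate. If $g$ is conjugate into a factor, the folding map $D\to S$ gives a contradiction. So we may assume that $g$ is cyclically reduced of length at least two. Then so are $g_+$ and $g_-$. By the conjugacy theorem for amalgams~\cite[Theorem~4.6]{MKS}, they differ by a cyclic permutation followed by conjugation by an element of $\Gamma_R$. Comparing first syllables gives
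\[
k_-=n_1(g_1)_+\,(k_1)_+\,(g_2)_+n_2^{-1}
\]
with $k,k_1\in G_S\setminus G_R$, $g_i\in G_R$ and $n_i\in N_R$. Applying $\rho$ gives $k=g_1k_1g_2$. Hence $k\cdot n_2=n_1$, which contradicts~\eqref{eq:closed}. The claim follows.

The two embeddings $S\to D\subseteq\widehat D$ extend to morphisms $B\to\widehat D$. These agree on the skeleton $R$, so they are equal. The two copies of $\Gamma_S$ meet in $\Gamma_R$, whence $R=S$.
\end{proof}

\section{Tori}
\label{sec:tori}
\begin{definition}
A \emph{marking} is a quadruple $(h,u,a,b)$, with $h\in G_B$ and $u,a,b\in N_B$, such that
\[
h\cdot u=u[a,b]
\]
and $h_+,a,b$ freely generate a free subgroup $\Delta$ of $\Gamma_B$. It defines the \emph{torus} $Q=(H,E)$, where
\[
H=\langle h\rangle\leq G_B\qquad\text{and}\qquad E=u\,(\Delta\cap N_B)\subseteq N_B.
\]
\end{definition}

The set $E$ is $H$-invariant. The group $\Delta$ depends only on $Q$, since it is generated by $H_+$ and $E^{-1}E$. A torus has many markings. For instance, $(h^{-1},h\cdot u,b,a)$ defines the same torus as $(h,u,a,b)$.

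Automorphisms of $B$ permute the tori. So does every $k\in G_B$: the \emph{translate} $k\cdot Q=(kHk^{-1},k\cdot E)$ has the marking $(khk^{-1},k\cdot u,\lambda_k(a),\lambda_k(b))$ and the group $k_+\Delta k_+^{-1}$.

For a subframe $R$ of $B$, we write $Q\subseteq R$ if $H\leq G_R$ and $E\subseteq N_R$. We say that $Q$ \emph{occurs} in $R$ if some translate of $Q$ is contained in $R$. Every torus is contained in some skeleton, and none occurs in $\theta P_X$ for $\theta\in\Aut(B)$. If $R$ is a skeleton, malnormality of $G_R$ shows that
\begin{equation}\label{eq:translate}
Q\subseteq R\ \text{ and }\ k\cdot Q\subseteq R\qquad\text{imply}\qquad k\in G_R.
\end{equation}

\begin{notation}\label{not:surface}
Let $\Sigma$ be the compact oriented surface of genus one with two boundary circles. It is obtained from a one-holed torus by gluing two disjoint boundary segments. These become an arc $A_0$ joining the two boundary circles.

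Given a marking, we identify $\pi_1(\Sigma)$ with $\Delta$ so that $a,b$ generate the group of the one-holed torus and the boundary circles represent
\[
h_+\qquad\text{and}\qquad[a,b]h_+=u^{-1}h_-u.
\]
In the universal cover $\widetilde\Sigma$, these two elements stabilize boundary lines $\partial_+$ and $\partial_-$, which are joined by a lift of $A_0$. The morphism $\chi\colon\Delta\to\Z$ defined by $\rho(\delta)=h^{\chi(\delta)}$ is the intersection number with $A_0$.
\end{notation}

\begin{remark}\label{rem:arcs}
We will use the following standard construction three times. Let $\Delta$ act on a tree $T$ without inversions and with trivial edge stabilizers. Map each of the lines $\partial_\pm$ equivariantly to $T$: homeomorphically onto the axis of its stabilizer if this is hyperbolic, and to a chosen fixed vertex otherwise. Extend to a $\Delta$-equivariant map $f\colon\widetilde\Sigma\to T$ transverse to the midpoints of the edges.

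The preimage of the midpoints projects to a compact one-dimensional submanifold of $\Sigma$. Its closed components are null-homotopic, because edge stabilizers are trivial. They bound discs, and we remove them by redefining $f$ on slightly larger discs. What remains is a finite system of disjoint arcs with endpoints on $\partial\Sigma$. The map $f$ induces an equivariant simplicial map to $T$ from the tree dual to the lifted arcs.
\end{remark}

\begin{proposition}\label{pro:finite}
Up to translation, only finitely many tori occur in a given skeleton $R$.
\end{proposition}
\begin{proof}
Write $G=G_R$, which we may assume to be non-trivial. Let $T$ be the Cayley tree of $\Gamma_R$ for a finite basis. Let $T_\pm$ be the minimal subtrees of the finitely generated subgroups $G_\pm$. Each $T_\pm$ has finitely many $G_\pm$-orbits of edges. By the pigeonhole principle, there is a constant $L$ with the following property: if two trees of the form $\gamma T_\pm$ share more than $L$ edges, then the corresponding groups $\gamma G_\pm\gamma^{-1}$ intersect non-trivially.

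Let $Q\subseteq R$ be a marked torus, and apply Remark~\ref{rem:arcs}. For $\delta\in\Delta$, the line $\delta\partial_+$ maps into $\delta T_+$, and $\delta\partial_-$ maps into $\delta u^{-1}T_-$. Since $\rho(\Delta)=H$, we have
\[
\Delta\cap G_+=H_+\qquad\text{and}\qquad\Delta\cap u^{-1}G_-u=u^{-1}H_-u.
\]
The groups $G_\pm$ are malnormal by~\eqref{eq:freefactor}, and $G_+$ meets the conjugates of $G_-$ trivially. Therefore the images of two distinct boundary lines share at most $L$ edges.

As $f$ is injective on each boundary line, every lifted arc joins two distinct lines. So the arcs are essential, and they fall into at most six parallelism classes. Parallel arcs have lifts joining the same two lines. Hence there are at most $6L$ arcs.

The group $\Delta$ acts freely on the dual tree, with a quotient graph of at most $6L$ edges. The two boundary circles together traverse each edge of this graph twice. Thus there is a vertex $o\in T_+$ that is moved a distance at most $24L$ by each of the following: a set of generators of $\Delta$, the element $h_+$, and some $\Delta$-conjugate of $u^{-1}h_-u$. This conjugate has the form $u_1^{-1}h_-u_1$ with $u_1\in E$.

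After translating $Q$ by an element of $G$, we may assume that $o$ lies in a fixed finite set. This leaves finitely many possibilities for $\Delta$, $h$ and $u_1^{-1}h_-u_1$. These data determine $u_1$, because the centralizer of $h_-$ lies in $G_-$ and $G_-\cap N_R=1$. So they determine $Q$.
\end{proof}

Our next goal is to describe how a torus is created when fractions are adjoined.

\begin{definition}
Let $P\subseteq R$ be subframes of $B$ with $\Gamma_R=\Gamma_P*F(Y)$ and $G_R=G_P*F(\overline Y)$. Let $T$ be the Bass--Serre tree with vertex set $\Gamma_R/\Gamma_P$, in which $\gamma\Gamma_P$ is joined to $\gamma\xi\Gamma_P$ for all $\gamma\in\Gamma_R$ and $\xi\in Y$. Define $\overline T$ in the same way on $G_R/G_P$. Both actions are without inversions and have trivial edge stabilizers. Consider the maps
\[
\pi(\gamma\Gamma_P)=\rho(\gamma)G_P\qquad\text{and}\qquad\iota_\pm(gG_P)=g_\pm\Gamma_P.
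\]
We call $(T,\overline T)$ a \emph{splitting of $R$ over $P$} if these maps send adjacent vertices to adjacent or equal vertices. Then $\iota_\pm\colon\overline T\to T$ are embeddings, since $\pi\iota_\pm$ is the identity.
\end{definition}

\begin{example}\label{ex:splitting}
The frame $P[d/c]$ splits over $P$, with $Y=\{t_+\}$ and $\overline Y=\{t\}$. For the edge $\varepsilon$ joining $gG_P$ to $gtG_P$, we have
\[
\iota_-(\varepsilon)=(g\cdot d)\,\iota_+(\varepsilon).
\]
Likewise, $P[d_1/c_1][d_2/c_2]$ splits over $P$ when $c_1,d_1,c_2,d_2\in N_P$.
\end{example}

\begin{lemma}\label{lem:seam}
Let $(T,\overline T)$ be a splitting of $R$ over $P$. Let $Q\subseteq R$ be a torus with marking $(h,u,a,b)$.
\begin{enumerate}
\item If $h$ fixes a vertex of $\overline T$, then a $G_R$-translate of $Q$ is contained in $P$.
\item Suppose that $h$ is hyperbolic on $\overline T$, with axis $\ell$. For every edge $\varepsilon$ of $\ell$, there is a unique $u_\varepsilon\in\Gamma_R$ with $\iota_-(\varepsilon)=u_\varepsilon\,\iota_+(\varepsilon)$. The elements $u_\varepsilon$ lie in $u[\Delta,\Delta]\subseteq E$, and they form a single $H$-orbit.
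\end{enumerate}
\end{lemma}
\begin{proof}
(1) After a translation, $h$ fixes the vertex $G_P$. Let $o\in T$ be the vertex $\Gamma_P$. Apply Remark~\ref{rem:arcs}, sending $\partial_+$ to $o$ and $\partial_-$ to $u^{-1}o$. No boundary point maps to a midpoint, so there are no arcs. Hence $u^{-1}o=o$ and $\Delta$ fixes $o$. Thus $E\subseteq N_P$.

(2) Uniqueness holds because edge stabilizers are trivial. Apply Remark~\ref{rem:arcs}, so that $f(\partial_+)=\iota_+(\ell)$ and $f(\partial_-)=u^{-1}\iota_-(\ell)$. The map $\pi f$ factors through the infinite cyclic cover $\Sigma_\infty=\widetilde\Sigma/\ker\chi$. This cover has two boundary lines, and each maps homeomorphically onto $\ell$. So the preimage in $\Sigma_\infty$ of the midpoint of $\varepsilon$ has one endpoint on each line. It is therefore a single arc $A_\varepsilon$, and it separates $\Sigma_\infty$.

The lift of $A_\varepsilon$ that starts on $\partial_+$ ends on $\delta\partial_-$ for some $\delta\in\ker\chi$. As $f$ is constant on this lift, $\iota_+(\varepsilon)=\delta u^{-1}\iota_-(\varepsilon)$. Hence $u_\varepsilon=u\delta^{-1}$. The image $A$ of $A_\varepsilon$ in $\Sigma$ has intersection number $\chi$ with loops, just as $A_0$ does. By duality, the class of $\delta$ in $H_1(\Sigma,\partial\Sigma)$, which is $[A]-[A_0]$, vanishes. So $\delta$ is homologous to a power of $h_+$. Since $\chi(\delta)=0$, we get $\delta\in[\Delta,\Delta]$.

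Let $\varepsilon_0,\dots,\varepsilon_m=h\varepsilon_0$ be consecutive edges of $\ell$. The part of $\Sigma_\infty$ between $A_{\varepsilon_{i-1}}$ and $A_{\varepsilon_i}$ is a connected orientable surface with one boundary circle, say of genus $q_i$. These $m$ pieces make up $\Sigma$ cut along $m$ arcs. Euler characteristics give
\[
\sum_{i=1}^m(1-2q_i)=-2+m,\qquad\text{that is,}\qquad\sum_{i=1}^mq_i=1.
\]
Thus all pieces but one are discs. If the $i$-th piece is a disc, then its two arcs have lifts joining the same boundary lines, and so $u_{\varepsilon_{i-1}}=u_{\varepsilon_i}$. Finally, equivariance of $\iota_\pm$ gives $u_{h\varepsilon}=h\cdot u_\varepsilon$. The $u_\varepsilon$ therefore form one $H$-orbit.
\end{proof}

We call the orbit in~(2) the \emph{seam} of $Q$ in the splitting. It does not depend on the marking. For $k\in G_R$, the seam of $k\cdot Q$ is the translate by $k$ of the seam of $Q$. If $R$ is a skeleton, then case~(2) holds exactly when $Q$ does not occur in $P$. Indeed, $G_R$ is a retract of $G_B$, so if $h$ is conjugate into $G_P$ in $G_B$, then it is so in $G_R$.

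\begin{definition}
Let $R_0\subset\dots\subset R_m$ be a chain, and let $Q$ be a torus that occurs in $R_m$ but not in $R_0$. Let $i$ be the least index such that $Q$ occurs in $R_i$, and choose $k\in G_B$ with $k\cdot Q\subseteq R_i$. The \emph{seam of $Q$ along the chain} is the translate by $k^{-1}$ of the seam of $k\cdot Q$ in the splitting of $R_i$ over $R_{i-1}$. By~\eqref{eq:translate}, it does not depend on $k$.
\end{definition}

\begin{proposition}\label{pro:seam}
Let $R$ be a skeleton in which $Q$ does not occur. All chains from $R$ to a skeleton in which $Q$ occurs give the same seam, denoted by $\sigma_R(Q)$. If $S\supseteq R$ is a skeleton in which $Q$ does not occur, then $\sigma_S(Q)=\sigma_R(Q)$.
\end{proposition}
\begin{proof}
The second assertion follows from the first and Proposition~\ref{pro:chain}. By the same proposition, two chains from $R$ can be prolonged to a common last term $W$, and they then have the same length. We argue by induction on this length. Let their first steps be $R[t_1]$ and $R[t_2]$, where $t_i=d_i/c_i$.

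Two chains from $R$ to $W$ with the same first step give the same seam. This is clear if $Q$ occurs after that step, and it is the induction hypothesis otherwise. So we may choose freely how each chain continues.

Suppose first that $c_2,d_2$ lie in one orbit of $R[t_1]$. Since the action of $G_B$ is free, Lemma~\ref{lem:adjoin} gives $t_2\in G_Rt_1^{\pm1}G_R$. Then $R[t_1]=R[t_2]$ and the two splittings over $R$ coincide, so we are done. The same applies with the indices exchanged.

Otherwise, $U=R[t_1][t_2]=R[t_2][t_1]$ is a skeleton contained in $W$. We may assume that both chains pass through $U$ and agree from there on. If $Q$ does not occur in $U$, there is nothing to prove. So we may assume that $Q\subseteq U$. In the splitting of $U$ over $R$, the element $h$ has an axis $\ell$, and $Q$ has a seam $\sigma$. By symmetry, it suffices to show that the chain $R\subset R[t_1]\subset U$ gives $\sigma$.

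The splitting of $U$ over $R[t_1]$ is obtained by collapsing the $t_1$-edges of both trees. If $\ell$ contains a $t_2$-edge $\varepsilon$, then $h$ stays hyperbolic, $\varepsilon$ stays on its axis, and $u_\varepsilon$ is unchanged. So the chain gives $H\cdot u_\varepsilon=\sigma$. If $\ell$ contains no such edge, then $h$ becomes elliptic. By Lemma~\ref{lem:seam}(1), we may then assume that $Q\subseteq R[t_1]$. The trees of the splitting of $R[t_1]$ over $R$ are subtrees of those of $U$ over $R$, and $h$ has the same axis in both. Again the chain gives $\sigma$.
\end{proof}

By construction, for $k\in G_B$ and $\theta\in\Aut(B)$ we have
\begin{equation}\label{eq:natural}
\sigma_R(k\cdot Q)=k\cdot\sigma_R(Q)\qquad\text{and}\qquad\sigma_{\theta R}(\theta Q)=\theta\,\sigma_R(Q).
\end{equation}

We now compare two seams of the same torus $Q$. Let $\Pi$ be the quotient of $\Delta$ by the normal closure of $H_+$. Let $\Lambda\cong\Z^2$ be the abelianization of $\Pi$, and let $M$ be the abelianization of $[\Pi,\Pi]$. For any marking, $\Pi$ is free on $a,b$. So $M$ is the first homology group of the square grid. It is a free $\Z[\Lambda]$-module of rank one, generated by the class $\omega$ of $[a,b]$.

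A point of a seam has the form $u_1=u\delta$ with $\delta\in[\Delta,\Delta]$. Therefore
\begin{equation}\label{eq:omega}
u_1^{-1}(h\cdot u_1)=\delta^{-1}[a,b]\,h_+\delta h_+^{-1}\quad\text{has class }\omega\text{ in }M.
\end{equation}
Taking $u_1$ in $\sigma_{P_X}(Q)$, we see that $\omega$ depends only on $Q$ and $h$. It changes sign when $h$ is replaced by $h^{-1}$. Hence the additive map
\[
\mu_Q\colon M\to\FF_2,\qquad\Big(\sum_{\xi\in\Lambda}m_\xi\,\xi\Big)\omega\longmapsto\sum_{\xi\neq1}m_\xi \pmod 2,
\]
depends only on $Q$.

\begin{definition}
For seams $\sigma_1=H\cdot u_1$ and $\sigma_2=H\cdot u_2$ of $Q$, let $\tau_Q(\sigma_1,\sigma_2)$ be the value of $\mu_Q$ on the class of $u_1^{-1}u_2\in[\Delta,\Delta]$.
\end{definition}

This does not depend on the representatives, by~\eqref{eq:omega} and $\mu_Q(\omega)=0$. It is invariant under translations and under automorphisms of $B$, and
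\begin{equation}\label{eq:cocycle}
\tau_Q(\sigma_1,\sigma_3)=\tau_Q(\sigma_1,\sigma_2)+\tau_Q(\sigma_2,\sigma_3).
\end{equation}

\section{Automorphisms of free skew braces}
\label{sec:aut}
We write $P=P_X$ and begin with the case of one generator.

\begin{proposition}\label{pro:rankone}
The group $\Aut(B(\{x\}))$ is infinite dihedral, generated by $x\mapsto x^{-1}$ and $x\mapsto x'$. In particular, all its elements are tame.
\end{proposition}
\begin{proof}
For $c\in B$, let $\eta_c$ be the endomorphism $x\mapsto\lambda_{c'}(x)$. From
\begin{equation}\label{eq:line}
c\circ\eta_c(x)^j=c\star x^j
\end{equation}
we get $\eta_c\eta_{x^j}=\eta_{c\star x^j}$, and so $\eta_{x^j}=\eta_x^j$. As $\eta_x(x)=(x')^{-1}$, the map $\eta_x$ is the product of the two given involutions. It has infinite order by~\eqref{eq:freefactor}.

Let $\theta$ be an automorphism and put $K=(G_B)_+$. Then $\Gamma_B=\langle x\rangle*K$ is generated by $K$ and $\theta(x)$. Write $\theta(x)\in K\gamma K$, where the reduced word $\gamma$ begins and ends with $x^{\pm1}$. No cancellation occurs between powers of $\gamma$ and elements of $K$, so $\gamma=x^{\pm1}$. Since $\theta(x)\in N_B$, we may assume, after composing with $x\mapsto x^{-1}$, that $\theta=\eta_c$. It remains to prove that $c$ is a power of $x$.

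Suppose that it is not. Take a chain $P=R_0\subset\dots\subset R_m$ with $c\in N_{R_m}\setminus N_{R_{m-1}}$. Let $o$ and $\overline o$ be the base vertices of the splitting of $R_m$ over $R_{m-1}$. Then $xo=o$ and $co\neq o$. We claim that the elements $cx^j$ lie in distinct $G_{R_m}$-orbits. Suppose that $k\cdot(cx^i)=cx^j$ with $i\neq j$, that is,
\[
c^{-1}k_-c=x^jk_+x^{-i}.
\]
If $k\in G_{R_{m-1}}$, this non-trivial element fixes both $o$ and $c^{-1}o$, which is impossible. Otherwise write $k=k_0t^{\epsilon_1}\cdots t^{\epsilon_r}k_r$ in reduced form, with $r\geq1$. As $(k_r)_+x^{j-i}(k_0)_+\neq1$, the word $x^jk_+x^{-i}$ is cyclically reduced. So it is hyperbolic and its axis contains $o$. Then $co$ lies on the axis of $k_-$, which is contained in $\iota_-(\overline T)$. Since $\pi(co)=\overline o$, we get $co=\iota_-(\overline o)=o$. This contradiction proves the claim.

After replacing $c$ by some $cx^j$, either $c$ lies in the $G_{R_m}$-orbit of $1$ or no $cx^j$ does. Put $R=R_m$ in the first case and $R=R_m[c/1]$ in the second. By Lemma~\ref{lem:adjoin}, the $cx^j$ still lie in distinct $G_R$-orbits. The element $c$ of $B$ now belongs to $G_R$. So~\eqref{eq:line} shows that $\theta P\subseteq R$ and that the elements of $N_{\theta P}$ lie in distinct $G_R$-orbits. Thus no fraction can be adjoined to $\theta P$ inside $R$. Proposition~\ref{pro:chain} gives $\theta P=R$, which is absurd since $G_R\neq1$.
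\end{proof}

From now on $|X|\geq2$.

\begin{proposition}\label{pro:tame}
If $\theta$ is tame, then $\sigma_{\theta P}(Q)=\sigma_P(Q)$ for every torus $Q$.
\end{proposition}
\begin{proof}
By~\eqref{eq:natural}, the automorphisms with this property form a group. So let $\theta$ be elementary, as in~\eqref{eq:elementary}. Choose a skeleton $S$ of $B(X\setminus\{x\})$ that contains $P_{X\setminus\{x\}}$ and has $v$ in both $G_S$ and $N_S$. Then $\theta$ fixes $S$ pointwise.

Let $R_\star$ be the frame with groups $\Gamma_S*\langle x\rangle$ and $G_S$, where $\rho(x)=1$. Its morphisms to a skew brace $A$ correspond to the maps $X\to A$. So it is a skeleton of $B$, and it contains $P$. The same is true of $R_\circ=R_\star[x/1]$. The groups of $R_\circ$ are $\Gamma_S*\langle t_+\rangle*\langle t_-\rangle$ and $G_S*\langle t\rangle$, where $t$ is the element $x$ read in $G_B$.

Put $R=R_\star$ for the first two types in~\eqref{eq:elementary}, and $R=R_\circ$ for the last two. Then $\theta R=R$, so $R$ contains both $P$ and $\theta P$. If $Q$ does not occur in $R$, Proposition~\ref{pro:seam} gives $\sigma_P(Q)=\sigma_R(Q)=\sigma_{\theta P}(Q)$.

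Otherwise we may assume that $Q\subseteq R$. The frame $R_\star$ splits over $S$, with $Y=\{x\}$ and $\overline T$ a point. The frame $R_\circ$ splits over $S$, with $Y=\{t_+,t_-\}$ and $\overline Y=\{t\}$. In the latter splitting, $\iota_+(\varepsilon)$ and $\iota_-(\varepsilon)$ always lie in different orbits. So case~(2) of Lemma~\ref{lem:seam} is impossible in both splittings, and we may assume that $Q\subseteq S$. Then $\theta$ fixes $H$ and $E$ pointwise, and
\[
\sigma_{\theta P}(Q)=\sigma_{\theta P}(\theta Q)=\theta\,\sigma_P(Q)=\sigma_P(Q).\qedhere
\]
\end{proof}

Regard $\Z^X$ as a skew brace in which both laws are the addition. Every automorphism of $B$ descends along the canonical morphism $B\to\Z^X$. We define the \emph{degree} $\deg Q$ of a torus to be the order of the torsion subgroup of the quotient of $\Z^X$ by the image of $\Delta\cap N_B$. It is invariant under translations and automorphisms.

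\begin{proposition}\label{pro:morphism}
Let $V$ be the $\FF_2$-vector space with basis $\mathbf e_1,\mathbf e_2,\dots$. The formula
\[
\Phi(\theta)=\sum_Q\tau_Q\big(\sigma_P(Q),\sigma_{\theta P}(Q)\big)\,\mathbf e_{\deg Q},
\]
where $Q$ runs over the tori up to translation, defines a group morphism $\Aut(B)\to V$. It vanishes on tame automorphisms.
\end{proposition}
\begin{proof}
Choose a skeleton $R$ containing $P$ and $\theta P$. By Proposition~\ref{pro:seam}, only tori that occur in $R$ contribute. So the sum is finite by Proposition~\ref{pro:finite}. For automorphisms $\theta$ and $\eta$, equation~\eqref{eq:cocycle} gives
\[
\Phi(\theta\eta)=\Phi(\theta)+\sum_Q\tau_Q\big(\sigma_{\theta P}(Q),\sigma_{\theta\eta P}(Q)\big)\,\mathbf e_{\deg Q}.
\]
Substituting $\theta Q$ for $Q$ and using~\eqref{eq:natural}, we see that the last sum is $\Phi(\eta)$. The final assertion follows from Proposition~\ref{pro:tame}.
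\end{proof}

It remains to evaluate $\Phi$ on the maps~\eqref{eq:theta}.

\begin{notation}
Fix $p\geq1$ and distinct $x,y\in X$. Put $c=xy^px^{-1}$, $d=y^p$ and $R=P[d/c]$. Denote the fraction $d/c$ by $h$, and put $s=h_+$. Thus $G_R=\langle h\rangle$, the group $\Gamma_R$ is free on $X\cup\{s\}$, and
\[
h_-=dsc^{-1}=ws,\qquad\text{where}\qquad w=h\cdot1=[y^p,sx].
\]
As elements of $B$, both $h$ and $w$ are equal to $d\circ c'=w_p$.
\end{notation}

\begin{lemma}\label{lem:twist}
The map $\theta_p$ is an automorphism of $B$. It preserves $R$ and fixes $h$.
\end{lemma}
\begin{proof}
The group $\Gamma_R$ is the free product of $\langle y,sx\rangle$ and the free group on $s$ and $X\setminus\{x,y\}$. Consider its automorphism that acts as $\gamma\mapsto w\gamma w^{-1}$ on the first factor and as the identity on the second. It commutes with $\rho$ and fixes $s$, $w$ and $h_-$. So it is an automorphism of the frame $R$, and it extends to an automorphism of $B=\widehat R$. It sends $y$ to $wyw^{-1}$ and $x$ to $(s^{-1}ws)\,xw^{-1}$. Since $s^{-1}ws=\lambda_{w_p'}(w_p)=(w_p')^{-1}$, this automorphism is $\theta_p$.
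\end{proof}

\begin{lemma}\label{lem:count}
Up to translation, exactly $p$ tori occur in $R$. They are the tori $Q_j$, for $0\leq j<p$, with markings $(h,c,xy^j,y^{-p})$. Each has degree $p$.
\end{lemma}
\begin{proof}
These quadruples are markings, since $c[xy^j,y^{-p}]=d=h\cdot c$. Their groups $\Delta_j=\langle s,xy^j,y^p\rangle$ have distinct images in the abelianization of $\Gamma_R$, so the $Q_j$ are distinct. Each is fixed by $G_R$, so no two are translates, by~\eqref{eq:translate}. The image of $\Delta_j\cap N_B$ in $\Z^X$ is spanned by $x+jy$ and $py$, so $\deg Q_j=p$.

Conversely, let $Q=(H,E)\subseteq R$. In the splitting of $R$ over $P$, the tree $\overline T$ is a line. By Example~\ref{ex:splitting}, the seam of $Q$ is $\langle h\rangle\cdot d$. As this is a single $H$-orbit in $E$, we get $H=\langle h\rangle$ and $d\in E$. So $Q$ is determined by its group $\Delta$, and it has a marking with first entry $h$.

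Apply Remark~\ref{rem:arcs} to the Cayley tree of $\Gamma_R$ for the basis $X\cup\{s\}$. The boundary circles of $\Sigma$ spell the cyclic words $s$ and $y^psxy^{-p}x^{-1}$. Each arc pairs two occurrences of the same generator. Cutting along the $s$-arc leaves a one-holed torus with boundary word $y^pxy^{-p}x^{-1}$. By orientability, each $y$-arc joins the block $y^p$ to the block $y^{-p}$. Hence the $x$-arc does not separate. Cutting along it leaves an annulus crossed by the $p$ disjoint $y$-arcs. Their pairing is determined by the partner of one letter, so there are at most $p$ pairings.

Since $\Delta$ acts freely on the dual tree, the complementary regions of the arcs are discs. The pairing therefore determines the labelled graph dual to the arcs. As $s\in\Delta$, the group $\Delta$ consists of the labels of the closed paths based at the vertex that carries the $s$-loop. So there are at most $p$ possibilities for $\Delta$.
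\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a finite set with at least two elements. There is a surjective group morphism
\[
\Aut(B(X))\longrightarrow\bigoplus_{p\text{ odd}}\FF_2\,\mathbf e_p
\]
that sends every tame automorphism to $0$, and $\theta_p$ to $\mathbf e_p$ for every odd $p\geq1$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:twist}, we have
\[
R=P[d/c]=(\theta_pP)[\theta_p(d)/\theta_p(c)],
\]
and both fractions equal $h$. So only the tori $Q_j$ contribute to $\Phi(\theta_p)$. By Example~\ref{ex:splitting},
\[
\sigma_P(Q_j)=H\cdot d\qquad\text{and}\qquad\sigma_{\theta_pP}(Q_j)=H\cdot(wdw^{-1}).
\]
In the group $\Pi$ of $Q_j$, the element $w=dsc^{-1}s^{-1}$ becomes $dc^{-1}=d(c^{-1}d)d^{-1}$. The class of $c^{-1}d$ in $M$ is $\omega$. So $(d^{-1}wd)\,w^{-1}$ has class $(1-\overline d)\,\omega$, where $\overline d$ is the image of $d$ in $\Lambda$. Since $d$ belongs to a basis of $\Pi$, we have $\overline d\neq1$. Therefore
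\[
\tau_{Q_j}\big(\sigma_P(Q_j),\sigma_{\theta_pP}(Q_j)\big)=1.
\]
Lemma~\ref{lem:count} now gives $\Phi(\theta_p)=p\,\mathbf e_p$. The required morphism is $\Phi$ followed by the projection onto the odd coordinates.
\end{proof}

\begin{corollary}
Let $X$ be a finite set with at least two elements.
\begin{enumerate}
\item For every $p\geq1$, the automorphism $\theta_p$ is wild. So is its extension by the identity to $B(X\sqcup Z)$, for every finite set $Z$.
\item The normal subgroup generated by all tame automorphisms and any finite set of further automorphisms has infinite index in $\Aut(B(X))$. In particular, $\Aut(B(X))$ is not finitely generated.
\end{enumerate}
\end{corollary}
\begin{proof}
The proof above shows that $\sigma_{\theta_pP}(Q_0)\neq\sigma_P(Q_0)$ for every $p$. So $\theta_p$ is wild by Proposition~\ref{pro:tame}. Its extension is the automorphism $\theta_p$ of $B(X\sqcup Z)$, to which the same argument applies. The subgroup in~(2) has finite image under the morphism of Theorem~\ref{thm:main}.
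\end{proof}

\begin{remark}
If $\star$ is commutative, then $w_p$ is the neutral element. So $\theta_p$ induces the identity of the free brace on $X$. Our argument does not decide whether free braces, or the free commutative skew braces of~\cite{Le}, have wild automorphisms.
\end{remark}

\end{document}
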